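\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{clm}{Claim}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{A degree-truncated version of the linear list Hadwiger conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is degree-truncated $k$-choosable if it can be coloured from any lists in which each vertex $v$ has at least $\min\{d_G(v),k\}$ colours. Zhou, Zhu and Zhu showed that in each proper minor closed family, a constant $k$ suffices for all sufficiently connected graphs other than Gallai-trees. For $K_h$-minor free graphs their constant is $h^{(1+o(1))h}$. We prove that the correct order is linear: every $(h-1)$-connected $K_h$-minor free graph other than a Gallai-tree is degree-truncated $O(h)$-choosable. The connectivity cannot be lowered. The result follows from a strengthening of the recently proved linear list Hadwiger conjecture, which we use as a black box. For an arbitrary proper minor closed family we obtain the first polynomial bound: every $s$-connected $K_{s,t}$-minor free graph other than a Gallai-tree is degree-truncated $(s+t)^{O(1)}$-choosable. Here no linear bound is possible, as $\Omega(st/\log s)$ colours may be needed. For 3-connected non-complete graphs on a surface of Euler genus $g$, we show that the correct order is $\sqrt g$.
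\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are to base 2. A {\em list assignment} $L$ of a graph $G$ gives each vertex $v$ a set $L(v)$ of colours. An {\em $L$-colouring} is a proper colouring in which every vertex gets a colour from its list. For a function $f$ on $V(G)$, the graph $G$ is {\em $f$-choosable} if an $L$-colouring exists whenever $|L(v)|\ge f(v)$ for all $v$. Constant functions give the usual notion of $k$-choosability. The case $f=d_G$ is settled by the following theorem \cite{ERT,Vizing}, in which a {\em Gallai-tree} is a connected graph all of whose blocks are complete graphs or odd cycles.

\begin{theorem}\label{thm-degree}
Let $G$ be connected, and let $|L(v)|\ge d_G(v)$ for all $v$. If $G$ has no $L$-colouring, then $G$ is a Gallai-tree and $|L(v)|=d_G(v)$ for all $v$.
\end{theorem}

This paper concerns the minimum of these two functions.

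\begin{definition}
A graph $G$ is {\em degree-truncated $k$-choosable} if it is $f$-choosable for $f(v)=\min\{d_G(v),k\}$.
\end{definition}

The subject began with a question of Richter, who asked if $k=6$ suffices for 3-connected non-complete planar graphs. Partial results were obtained in \cite{Hutchinson,CPTV}. Zhou, Zhu and Zhu \cite{ZZZ} showed that 7 does not suffice and that 16 does. These bounds were improved in \cite{JXXZ}, and the answer is now known to be 10 or 11 (see \cite{Zhou}).

Every proper minor closed family excludes some $K_{s,t}$. It was also proved in \cite{ZZZ} that $s$-connected $K_{s,t}$-minor free graphs other than Gallai-trees are degree-truncated $k$-choosable for
\[
k=2^{s+2}t\left(4^{s+1}s!\,st(s+t-1)+1\right).
\]
Lo, Wang, Zhou and Zhu \cite{LWZZ} denoted the best possible $k$ by $\tau(s,t)$ and proved $\tau(2,4)\le5$. Zhou \cite{Zhou} found the order of the analogous parameter for DP-colouring of $\{K_4,K_{2,t}\}$-minor free graphs. We know of no improvement of the general bound. It gives $k=h^{(1+o(1))h}$ for $K_h$-minor free graphs (take $s=t=h-1$), and $k=O(g^3)$ for surfaces of Euler genus $g$.

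Without truncation, the order of magnitude for $K_h$-minor free graphs was determined recently. The following statement, known as the linear list Hadwiger conjecture, was proved by OpenAI \cite{OpenAI}. Gu and Xu \cite{GuXu} gave a shorter proof.

\begin{theorem}\label{thm-hadwiger}
Let $ch_h$ be the least integer such that all $K_h$-minor free graphs are $ch_h$-choosable. Then $ch_h=O(h)$.
\end{theorem}

Our main result is that truncation costs only a constant factor.

\begin{theorem}\label{thm-main}
There is a constant $C$ such that for all $h\ge3$, every $(h-1)$-connected $K_h$-minor free graph other than a Gallai-tree is degree-truncated $Ch$-choosable.
\end{theorem}

Both the connectivity and the order of the bound are best possible. The graph $K_{h-2,k^{h-2}}$ has no $K_h$ minor and is not degree-truncated $k$-choosable \cite{ZZZ}. The join of $K_{h-5}$ and the octahedron is $(h-1)$-connected, $K_h$-minor free and $(h-2)$-chromatic.

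We derive Theorem \ref{thm-main} from a statement with no connectivity assumption. For a set $S$ of vertices, $N(S)$ is the set of vertices outside $S$ with a neighbour in $S$.

\begin{theorem}\label{thm-local}
There is a constant $C$ such that for each $h\ge3$, the following holds for some integer $k$ with $h\le k\le Ch$. If a $K_h$-minor free graph is not degree-truncated $k$-choosable, then its vertices of degree less than $k$ induce a subgraph with a component that is a Gallai-tree and contains a non-empty set $S$ with $|N(S)|\le h-2$.
\end{theorem}

A minimal graph that is not $k$-choosable has minimum degree at least $k$, so Theorem \ref{thm-local} contains Theorem \ref{thm-hadwiger}. We do not reprove Theorem \ref{thm-hadwiger}. We show that one can take $k=28\,ch_h+O(h)$, and then apply it.

Our other upper bounds also hold for DP-colouring, introduced by Dvo\v{r}\'ak and Postle \cite{DP}.

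\begin{definition}
A {\em cover} $(L,M)$ of $G$ consists of pairwise disjoint sets $L(v)$ for $v\in V(G)$, and a matching $M_{uv}$ between $L(u)$ and $L(v)$ for each edge $uv$. An {\em $(L,M)$-colouring} selects one element of each $L(v)$ so that no two selected elements are matched. The graph $G$ is {\em degree-truncated DP-$k$-colourable} if such a colouring exists whenever $|L(v)|\ge\min\{d_G(v),k\}$ for all $v$.
\end{definition}

A {\em GDP-tree} is a connected graph all of whose blocks are complete graphs or cycles. Theorem \ref{thm-degree} holds for covers if Gallai-trees are replaced by GDP-trees \cite{BKP}.

\begin{theorem}\label{thm-minor}
There is a constant $C$ such that for all positive integers $s,t$ and $k\ge C(s+t)^{28}$, every $s$-connected $K_{s,t}$-minor free graph is degree-truncated $k$-choosable unless it is a Gallai-tree, and is degree-truncated DP-$k$-colourable unless it is a GDP-tree.
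\end{theorem}

We have not optimised the exponent, and for fixed $s$ the bound in \cite{ZZZ} is smaller. The exponent cannot be less than 2: we show in Section \ref{sec-example} that $\tau(s,t)=\Omega(st/\log s)$ for large $s$ and $t>2s$.

\begin{theorem}\label{thm-surface}
Every 3-connected non-complete graph embeddable in a surface of Euler genus $g\ge1$ is degree-truncated DP-$\lceil200\sqrt g\rceil$-colourable.
\end{theorem}

This order is best possible, even for ordinary colouring. The surface contains $K_n$ for some $n\ge\sqrt{6g}+2$ \cite{Ringel}, and $K_n$ minus an edge is not $(n-2)$-colourable.

In \cite{ZZZ}, each Gallai-tree formed by vertices of small degree is made colourable by one vertex of large degree, called its protector. The resulting bound grows with the number of Gallai-trees per protector. For $K_h$-minor free graphs, the bipartite density theorem of Norin and Postle \cite{NP} would make this bound polynomial, but not linear. We instead give each Gallai-tree a set of possible protectors and apply the Local Lemma. A vertex can then serve a number of Gallai-trees that is exponential in the size of these sets. Most of the work lies in showing that suitable sets exist, and in making them compatible with a black-box use of Theorem \ref{thm-hadwiger}.

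\section{A $K_{s,t}$-minor free graph which needs $\Omega(st/\log s)$ colours}\label{sec-example}

\begin{theorem}\label{thm-example}
If $s$ is sufficiently large and $t\ge2s+1$, then there is an $s$-connected $K_{s,t}$-minor free graph, not a Gallai-tree, which is not degree-truncated $k$-choosable for some $k\ge st/(5\log s)$.
\end{theorem}

\begin{proof}
Put
\[
j=\lceil\log s\rceil+1,\quad a=\left\lfloor\frac{s-j}2\right\rfloor,\quad b=\left\lfloor\frac{t-3}{2j}\right\rfloor+1,\quad c=j(b-1)+1,\quad k=ab.
\]
Then $k\ge st/(5\log s)$ and $c\le(t-1)/2$. All vertices except those added in the last step get pairwise disjoint lists of size $k$, each divided into $a$ {\em parts} of size $b$.

Start with a clique $X$ of order $s-1$ and a path $v_0v_1\ldots v_n$ complete to $X$, where $n=k^{s-1}$. Let $\phi_1,\ldots,\phi_n$ be the colourings of $X$. For each $i\ge1$ we build {\em cells} of depths $2,\ldots,j$. A cell of depth $d$ is an $s$-clique with exactly $d$ vertices outside $X$. It carries some {\em patterns}, where a pattern chooses one part from the list of each of these $d$ vertices.

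The cells of depth 2 are the $s-1$ cliques $(X-x)\cup\{v_{i-1},v_i\}$ with $x\in X$. Distribute the $a^2$ patterns evenly among them. For each cell $\Phi$ of depth $d<j$, add a vertex $z$ complete to $\Phi$. The cliques $(\Phi-x)\cup\{z\}$ with $x\in\Phi\cap X$ are cells of depth $d+1$, and there are at least $2a$ of them. Extend each pattern of $\Phi$ to $z$ in all $a$ ways, and distribute the results evenly among these cells.

A cell of depth $d$ carries at most $\lceil a/2^{d-1}\rceil$ patterns, so a cell $\Phi$ of depth $j$ carries at most one. If it carries one, add a $c$-clique complete to $\Phi$. Each vertex of this clique gets the list consisting of $\phi_i(\Phi\cap X)$ and the $j$ parts in the pattern. This list has size $s-j+jb=s+c-1$, which is the degree of the vertex.

Suppose the resulting graph $G$ has an $L$-colouring. It agrees with some $\phi_i$ on $X$. Following the patterns that contain its colours, we reach a cell of depth $j$ whose $s$ colours all lie in the common list of the attached $c$-clique. Only $c-1$ colours remain for that clique, a contradiction.

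The construction gives a tree-decomposition whose bags are cliques and in which adjacent bags share exactly $s$ vertices. So $G$ is $s$-connected, and it is clearly not a Gallai-tree. Every bag has at most $s+c$ vertices. Every bag that is not a leaf has $s+1$ vertices, and meets its neighbouring bags in distinct sets.

Suppose $A_1,\ldots,A_s$ and $T_1,\ldots,T_t$ are the branch sets of a $K_{s,t}$ minor. The bags meeting $T_i$ form a subtree $\tau_i$. If these subtrees pairwise intersect, then one bag meets every $T_i$, so $t\le s+c$, a contradiction.

Otherwise, call an edge of the tree {\em central} if it separates two of the $\tau_i$. The central edges form a subtree $P$ that meets every $\tau_i$. The $s$-set shared by the ends of a central edge has one vertex in each of $A_1,\ldots,A_s$. A set of $s+1$ vertices contains at most two such $s$-sets. Hence $P$ is a path, and its inner bags lie in $A_1\cup\cdots\cup A_s$. Each end bag has at most $c$ vertices outside this union. So $t\le2c$, again a contradiction.
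\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-local}}\label{sec-main}

We begin with notation that is also used in later sections. Fix $k$, and put $V_1=\{v:d_G(v)<k\}$ and $V_2=V(G)-V_1$. Let $L$ be a list assignment, or $(L,M)$ a cover, with $|L(v)|=\min\{d_G(v),k\}$. Two colours at adjacent vertices {\em conflict} if they are equal (for a list assignment) or matched (for a cover). A component $Q$ of $G[V_1]$ is {\em tight} if it is a Gallai-tree or a GDP-tree, respectively. A {\em leaf set} of $Q$ is the set of non-cut-vertices in a leaf block of $Q$. If $Q$ has no cut-vertex, its only leaf set is $V(Q)$.

Suppose $G[V_2]$ has been coloured. Then each vertex $u$ of a component $Q$ of $G[V_1]$ has at least $d_Q(u)$ available colours. We say $u$ has {\em slack} if it has more. By Theorem \ref{thm-degree} and its DP version, the colouring extends to $G$ if every tight component has a vertex with slack. This is the case for $Q$ if some $v\in V_2$ has a neighbour $u$ in $Q$ such that the colour of $v$ conflicts with no colour in $L(u)$. Following \cite{ZZZ}, we then say that $v$ {\em protects} $Q$.

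Connectivity is used only through the following condition.
\begin{itemize}
\item[(A$_s$)] Every non-empty subset $S$ of a tight component has $|N(S)|\ge s$.
\end{itemize}
Under (A$_s$), each tight component has at least $s$ neighbours in $V_2$, and each of its leaf sets has at least $s-1$.

\begin{lem}\label{lem-connected}
Let $k\ge s$, and let $G$ be $s$-connected and not a Gallai-tree (respectively, not a GDP-tree). Then $G$ is colourable or satisfies {\rm(A$_s$)}.
\end{lem}

\begin{proof}
If $|V_2|\ge s$, a set $S$ violating (A$_s$) would give a cut $N(S)$ of size less than $s$. If $V_2=\emptyset$, there is no tight component. Otherwise $1\le|V_2|<s$ and $G[V_1]$ is connected. Choose an edge $uv$ with $u\in V_1$ and $v\in V_2$. As $|L(u)|<k$, we can colour $v$ so that it protects $G[V_1]$. Colour the rest of $V_2$ greedily.
\end{proof}

So Theorem \ref{thm-main} follows from Theorem \ref{thm-local}.

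By \cite{Kostochka,Thomason}, there are integers $D(h)=O(h\sqrt{\log h})$, with $D(h)\ge\max\{h,3\}$, such that every $K_h$-minor free graph is $D(h)$-degenerate. We write $D=D(h)$. We use the Chernoff bounds and the Local Lemma as in \cite{AS}, including the following form.

\begin{lem}\label{lem-lll}
Suppose vertices choose colours independently. Let each event $E_Q$ in a finite family depend on the colours of a non-empty set $P_Q$, and have probability at most $\epsilon^{|P_Q|}$. If $\sum_{Q:v\in P_Q}(2\epsilon)^{|P_Q|}\le1/2$ for every vertex $v$, then with positive probability no $E_Q$ occurs.
\end{lem}

\begin{proof}
Put $y_Q=(2\epsilon)^{|P_Q|}$. The product of $1-y_{Q'}$ over all $Q'$ with $P_{Q'}\cap P_Q\ne\emptyset$ is at least $2^{-|P_Q|}$. So the general Local Lemma applies.
\end{proof}

\step{Weightings.}
The possible protectors will be chosen by means of vertex weights. Let $\mathcal Q$ be a finite family in which each member $Q$ has a set $X_Q$ of {\em terminals} in a finite set $V$. Fix integers $1=j_0<j_1<\cdots<j_{m+1}$ with $j_m\le|X_Q|<j_{m+1}$ for all $Q$. Fix powers of two $2^{10}\le\Lambda_0<\cdots<\Lambda_m$ with $\Lambda_l\ge j_{l+1}$.

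\begin{definition}
The family $\mathcal Q$ is {\em sparse} if for all sets $V\supseteq B_0\supseteq\cdots\supseteq B_m$, at most $\sum_l2^{-l}\Lambda_l|B_l|$ members $Q$ satisfy $|X_Q-B_l|<j_l$ for all $0\le l\le m$.
\end{definition}

A {\em weighting} is a map $w:V\to\{1,2,4,\ldots\}$. Put $\|w\|=\sum_vw(v)$ and $B(\omega)=\{v:w(v)\ge\omega\}$. Summing a geometric series for each vertex gives
\begin{equation}\label{eq-sum}
\sum_{\omega\in2^{\mathbb Z}}\omega\,|B(a\omega)|\le 2\|w\|/a\qquad\text{for every }a>0.
\end{equation}
Let $w_j(Q)$ be the $j$th smallest weight of a terminal of $Q$, and put
\[
c(Q)=\min_{0\le l\le m}w_{j_l}(Q)/\Lambda_l .
\]
Thus $c(Q)$ is a power of two, and $|X_Q-B(c(Q)\Lambda_l)|<j_l$ for all $l$. The {\em scale} of $Q$ is the least $l$ attaining the minimum. If $Q$ has scale $l$, let $S_Q$ be the set of its terminals of weight at most $c(Q)\Lambda_l$. Then $j_l\le|S_Q|<j_{l+1}$. A vertex is {\em overloaded} if for some $l$ it lies in $S_Q$ for more than $\Lambda_l^3$ members $Q$ of scale $l$.

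\begin{lem}\label{lem-load}
Let $\mathcal Q$ be sparse. Consider a finite sequence of weightings that ends with $w$ and in which no weight ever decreases. The steps that double the weight of an overloaded vertex increase the total weight by at most $\|w\|/10$ altogether.
\end{lem}

\begin{proof}
Apply sparsity to the sets $B(c\Lambda_l)$ for each power of two $c$. By (\ref{eq-sum}), the final weighting satisfies
\[
\sum_Qc(Q)\le\sum_cc\sum_l2^{-l}\Lambda_l|B(c\Lambda_l)|\le4\|w\|.
\]
When a vertex of weight $\omega$ that is overloaded at scale $l$ is doubled, charge $\omega/\Lambda_l^3$ to each member responsible. These charges cover the increase.

Fix $Q$, $c$ and $l$. Every vertex that charges $Q$ while $c(Q)=c$ and $Q$ has scale $l$ belongs to $S_Q$ at the first such moment. So there are fewer than $j_{l+1}\le\Lambda_l$ such vertices. Each charges at most $2c\Lambda_l/\Lambda_l^3$ in total, which makes at most $2c/\Lambda_l$. Now sum over $l$ and $c$. As $c(Q)$ never decreases, $Q$ is charged at most $1/128$ of its final value of $c(Q)$.
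\end{proof}

\step{Frames.}
We use the following structures to find $K_h$ minors.

\begin{definition}
A {\em frame} consists of the branch sets of a $K_a$ minor, where $1\le a<h$, and $h-a$ further vertices, each with a neighbour in every branch set. These vertices are its {\em terminals}, and the union of the branch sets is its {\em body}. A family of frames is a {\em system on $B$} if all terminals lie in $B$, and the bodies are disjoint from each other and from $B$.
\end{definition}

\begin{lem}\label{lem-count}
In a $K_h$-minor free graph, a system on $B$ has at most $D|B|$ frames.
\end{lem}

\begin{proof}
Take the frames in turn. In the current minor, the frame has two non-adjacent terminals, since otherwise there is a $K_h$ minor. Contract its body into one of them. Each step adds an edge within $B$.
\end{proof}

\begin{lem}\label{lem-group}
Let $2\le r<h$. Suppose a $K_{r^2}$ minor avoids a set $B$, and each of its branch sets has at least $h-r$ neighbours in $B$. Then there is a $K_a$ minor with $a\in\{1,r\}$, whose branch sets are unions of the given ones, and a set $U\subseteq B$ with $|U|\ge h-a$, such that every vertex of $U$ is adjacent to all $a$ branch sets. Moreover, $U$ contains all neighbours in $B$ of one of the given branch sets.
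\end{lem}

\begin{proof}
If the given branch sets together have at least $h-1$ neighbours in $B$, take $a=1$. Otherwise, each non-empty family of them has a subfamily of fewer than $r$ members with the same neighbours in $B$. Choose such a subfamily from the branch sets not yet used, $r$ times in succession. The $r$ unions form a $K_r$ minor, and their neighbourhoods in $B$ are decreasing. Let $U$ be the last one.
\end{proof}

\begin{lem}\label{lem-separator}
Suppose that every subgraph of a graph $F$, on $n$ vertices say, has at most $dn$ edges or is $K_r$-minor free for some $r\le n^{1/6}/5$. Then $|E(F)|\le7d|V(F)|$.
\end{lem}

\begin{proof}
We show by induction on $n=|V(F)|$ that $|E(F)|\le7d(n-n^{3/4})$. This is clear if $n\le1$ or $|E(F)|\le dn$. Otherwise we use the theorem of Alon, Seymour and Thomas \cite{AST}: a $K_r$-minor free graph has a separation of order at most $r^{3/2}n^{1/2}$ in which both sides have at least $n/3$ vertices. Here the order is at most $n^{3/4}/10$. The sizes $n',n''<n$ of the sides satisfy $n\le n'+n''\le n+n^{3/4}/10$. By concavity, $(n')^{3/4}+(n'')^{3/4}\ge1.1\,n^{3/4}$. Adding the bounds for the two sides completes the induction.
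\end{proof}

\step{Parameters.}
Let $x_0$ be a sufficiently large absolute integer constant. We assume that $h$ is sufficiently large compared with $x_0$. The remaining values of $h$ are covered by Proposition \ref{prop-minor} with $s=t=h-1$, since $K_{h-1,h-1}$ has a $K_h$ minor.

Put $x_{l+1}=x_l^2$, and let $m$ be least with $x_m\ge(\log h)^{12}$. Then $m\ge2$ and $x_m<(\log h)^{24}$. Let $j_0=1$, $j_l=x_l^4$ for $1\le l\le m$, and $j_{m+1}=h$. For $0\le l\le m$ put
\[
\Lambda_l=2^{x_l},\qquad r_l=j_l+1,\qquad n_l=2^{x_l^{1/10}},
\]
and put
\[
J=j_m,\qquad\Omega=\Lambda_{m-1}=2^{\sqrt{x_m}},\qquad\epsilon=\frac1{8\Lambda_0^3},\qquad k=28\,(ch_h+2h+360h/\epsilon).
\]
Note that $J$ is polylogarithmic in $h$, and that $k\le h^2$. Each term of the sequence $h,\,n_m,\,\Omega,\,\Lambda_m$ exceeds any fixed power of the previous one.

The next lemma is the structural core of the argument. Its proof is given in Section \ref{sec-frames}.

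\begin{lem}\label{lem-frames}
Let $B_0\supseteq\cdots\supseteq B_m$ be sets of vertices in a $K_h$-minor free graph. Consider a system on $B_0$ in which every frame has at least $h-r_l$ terminals in $B_l$, for each $1\le l\le m$. Then the system has at most $\sum_l2^{-l}\Lambda_l|B_l|$ frames.
\end{lem}

We also need to separate the colours of different groups of vertices. For this we use a theorem of Conroy and Filtser \cite[Theorem 1]{CF}, in the following special case. For some $\delta=O(\log h)$, every $K_h$-minor free graph has a random vertex partition such that
\begin{itemize}
\item any two vertices in the same part are at distance at most $\delta$ in the graph, and
\item each ball of radius 2 lies in a single part with probability at least $1/2$.
\end{itemize}
We make this partition local by means of exponential clocks, a device also used in \cite{CF}.

\begin{lem}\label{lem-split}
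Let $F$ be a $K_h$-minor free graph of maximum degree at most $2^{\sqrt h}$, with its vertices divided into seven classes. Let $|L(v)|\ge60h$ for all $v$. Then there are sets $L'(v)\subseteq L(v)$ with $|L'(v)|\ge|L(v)|/28$ such that $L'(u)\cap L'(v)=\emptyset$ whenever $u$ and $v$ are adjacent and in different classes.
\end{lem}

\begin{proof}
Take the random partition above. The {\em interior} of a part $P$ is the set of vertices $v$ whose closed neighbourhood $N[v]$ lies in $P$. For a non-empty set $C$, let $\mu(C)$ be the probability that $C$ is the interior of a part. Only the part containing $v$ can have an interior meeting $N[v]$. Hence
\[
\sum_{C\cap N[v]\ne\emptyset}\mu(C)\le1\qquad\text{and}\qquad\sum_{C\supseteq N[v]}\mu(C)\ge1/2.
\]
For each colour $\alpha$ and each $C$ with $\mu(C)>0$, independently choose an exponential time of rate $\mu(C)$ and a uniformly random class as a label. Put $\alpha\in L(v)$ into $L'(v)$ if the earliest set for $\alpha$ that meets $N[v]$ contains $N[v]$ and is labelled with the class of $v$. This has probability at least $1/14$, independently for different colours.

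If adjacent vertices both keep $\alpha$, then the earliest set of each contains the other vertex. So the two sets coincide, and the vertices are in the same class.

By the Chernoff bound, $|L'(v)|<|L(v)|/28$ has probability at most $e^{-h/2}$. This event shares random choices only with the events of vertices within distance $\delta+2$ of $v$. There are $2^{O(\sqrt h\log h)}$ of these, so the Local Lemma applies.
\end{proof}

Now let $G$ be $K_h$-minor free and satisfy (A$_{h-1}$) for the list assignment $L$. To prove Theorem \ref{thm-local}, it suffices to find an $L$-colouring of $G$, since $k=O(h)$ by Theorem \ref{thm-hadwiger}.

\step{Step 1: heavy and light components.}
A vertex $u$ in a leaf set of a tight component $Q$ has $d_Q(u)\le h-2$. Call $Q$ {\em heavy} if some such $u$ has $d_G(u)\ge60h$, and {\em light} otherwise. Choose one such vertex from each heavy component, and let $H$ be the set of chosen vertices. Put $V=V_2\cup H$, and let $\mathcal Q$ be the family of light components.

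Each $Q\in\mathcal Q$ is the body of a frame. If its leaf sets together have at least $h-1$ neighbours in $V_2$, take $V(Q)$ as the only branch set and $h-1$ of these neighbours as terminals. Otherwise, by (A$_{h-1}$), $Q$ has at least two leaf sets, and all have the same $h-2$ neighbours in $V_2$. Take these as terminals, and take one leaf set and the rest of $Q$ as the two branch sets.

Let $X_Q$ be the set of terminals. For $v\in X_Q$, let $F_Q(v)$ be the list of a neighbour of $v$ in a leaf set of $Q$. Then $|F_Q(v)|<60h$, and $v$ protects $Q$ if its colour is not in $F_Q(v)$.

If $|X_Q-B_l|<j_l$, then $|X_Q\cap B_l|\ge h-r_l$. So $\mathcal Q$ is sparse by Lemma \ref{lem-frames}.

\step{Step 2: the weighting.}
Given a weighting of $V$, {\em layer $i$} consists of the vertices with $\Omega^i\le w(v)<\Omega^{i+1}$. A vertex is {\em special} if it lies in $S_Q$ for some $Q$ of scale less than $m$. Start with $w=1$, and apply the following rules for as long as possible.
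\begin{itemize}
\item[(R1)] If $v$ is overloaded, double $w(v)$.
\item[(R2)] If $v$ has more than $\Omega^3$ neighbours in $B(w(v)/\Omega^2)$, double $w(v)$.
\item[(R3)] If $v$ has at least $h-1$ neighbours in $B(\Omega w(v))$, double $w(v)$.
\item[(R4)] If $v$ has a neighbour in $H\cap B(\Omega w(v))$, double $w(v)$.
\item[(R5)] If $W$ is a set of at most $n_m$ special vertices in layer $i$, and $G[W]$ has a $K_{J^4}$ minor, give every vertex of $W$ weight $\Omega^{i+1}$.
\end{itemize}

\begin{clm}
The process terminates.
\end{clm}

\begin{proof}
Stop after any finite number of steps, and let $w$ and $B(\cdot)$ refer to that moment. We show that each rule has increased the total weight by at most $\|w\|/10$. Then $\|w\|\le2|V|$, which proves the claim.

For (R1) this is Lemma \ref{lem-load}. For the next three rules, fix $\omega$ and count the vertices doubled from weight $\omega$.
\begin{itemize}
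\item Those doubled by (R2) have degree more than $\Omega^3$ in $G[B(\omega/\Omega^2)]$. So there are at most $2D|B(\omega/\Omega^2)|/\Omega^3$ of them.
\item Those doubled by (R3) that lie outside $B(\Omega\omega)$ are the bodies of a system on $B(\Omega\omega)$. By Lemma \ref{lem-count}, at most $(D+1)|B(\Omega\omega)|$ vertices are doubled.
\item Vertices of $H$ have degree less than $k$, so at most $k|B(\Omega\omega)|$ vertices are doubled by (R4).
\end{itemize}
By (\ref{eq-sum}), the three increases are at most $4D\|w\|/\Omega$, $2(D+1)\|w\|/\Omega$ and $2k\|w\|/\Omega$. Each is less than $\|w\|/10$.

Now consider the applications of (R5) to layer $i$, and put $B=B(\Omega^{i-1}\Lambda_m)$. Their sets $W$ are disjoint, so at most $|B|$ of them meet $B$. Consider one of the others. Choose a vertex in each of its $J^4$ branch sets, and a component $Q$ that made this vertex special at the time. As $|S_Q|<J$, some $r_m^2\le J^3$ of the branch sets have distinct components. Add these components to their branch sets.

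Each such $Q$ had $c(Q)\ge\Omega^i/\Lambda_{m-1}=\Omega^{i-1}$. So fewer than $J$ of its terminals had weight below $\Omega^{i-1}\Lambda_m$, and it has at least $h-r_m$ terminals in $B$. By Lemma \ref{lem-group}, the application yields a frame with terminals in $B$.

A component is used by fewer than $J$ applications to layer $i$. Indeed, these involve distinct terminals, all of which had weight below $\Omega^{i+1}\le\Omega^{i-1}\Lambda_m$ at the first use. So the body of each frame meets fewer than $r_m^2J\le J^4$ other bodies, and at least a $1/J^4$ fraction of the frames form a system on $B$. By Lemma \ref{lem-count}, there are at most $(1+J^4D)|B|$ applications to layer $i$. By (\ref{eq-sum}), the total increase due to (R5) is at most
\[
\sum_in_m\Omega^{i+1}(1+J^4D)\,|B(\Omega^{i-1}\Lambda_m)|\le\frac{2n_m(1+J^4D)\Omega^2}{\Lambda_m}\|w\|\le\frac{\|w\|}{10}.\qedhere
\]
\end{proof}

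Fix the final weighting. Let $F$ be the spanning subgraph of $G[V]$ formed by the edges whose ends lie in the same layer or in consecutive layers. The following hold.
\begin{itemize}
\item[(C1)] Each vertex lies in $S_Q$ for at most $\Lambda_l^3$ components $Q$ of scale $l$.
\item[(C2)] $F$ has maximum degree at most $\Omega^3\le2^{\sqrt h}$.
\item[(C3)] A vertex in layer $i$ has at most $h-2$ neighbours in layers above $i+1$. If it belongs to $H$, it has no neighbour in layers below $i-1$.
\item[(C4)] The special vertices of each layer induce a $14J^5$-degenerate graph.
\end{itemize}
The first three hold because (R1)--(R4) do not apply. For (C4), a subgraph on $n\le n_m$ special vertices of one layer has no $K_{J^4}$ minor by (R5), so it has at most $D(J^4)n\le J^5n$ edges. A larger subgraph is $K_h$-minor free with $h\le n^{1/6}/5$. So Lemma \ref{lem-separator} gives (C4).

\step{Step 3: the possible protectors.}
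For each $Q\in\mathcal Q$ we choose a set $P_Q\subseteq S_Q$ within a single layer. If $Q$ has scale 0, let $P_Q$ be one vertex of $S_Q$. If $Q$ has scale $l\ge1$, the weights in $S_Q$ lie between $c(Q)\Lambda_0$ and $c(Q)\Lambda_l$, so they take at most $x_l$ values. Hence there is a set $S'_Q\subseteq S_Q$ of $x_l^3$ vertices of equal weight. For $l<m$, put $P_Q=S'_Q$.

For scale $m$ we take a random sample. Order $V_2$ so that each vertex has at most $D$ earlier neighbours. Put each vertex of $V_2$ into a set $Z$ independently with probability $p=x_m^{-3/2}$. There are two kinds of bad event:
\begin{itemize}
\item $|S'_Q\cap Z|<x_m^{3/2}/2$ for a component $Q$ of scale $m$;
\item a vertex has more than $2pD$ earlier neighbours that lie in its own layer and in $Z$.
\end{itemize}
Each has probability at most $\exp(-x_m^{3/2}/8)$. By (C1) and (C2), each shares vertices with at most $D(\Lambda_m^3+\Omega^3)\le2^{4x_m}$ others. By the Local Lemma, we can fix $Z$ so that none occurs. Put $P_Q=S'_Q\cap Z$ for each $Q$ of scale $m$. Now $|P_Q|\ge4x_l$ for every $Q$ of scale $l\ge1$.

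Divide $V_2$ into three {\em types}: special vertices, non-special vertices in $Z$, and the remaining {\em ordinary} vertices. No $P_Q$ contains an ordinary vertex. Within a layer, each of the first two types induces a $d$-degenerate graph, where $d=\max\{14J^5,2pD\}$. Put $q=4x_m/\epsilon$. As $pq=4/(\epsilon\sqrt{x_m})$ and $\sqrt{x_m}\ge(\log h)^6$, we have $dq\le h$.

\step{Step 4: the colouring.}
Divide $V_2$ into six classes according to type and to the parity of the layer, and let $H$ be a seventh class. Apply Lemma \ref{lem-split} to $F$ to obtain lists $L'$. We colour $V_2$ from these lists, one layer at a time, starting with the highest.

When layer $i$ is reached, delete from the list of each of its vertices in $V_2$ the colours of its neighbours in layers above $i+1$. By (C3), at least $k/28-h$ colours remain. By the choice of $L'$, it only remains to avoid conflicts between vertices of the same type in layer $i$. The ordinary vertices can be coloured, because $k/28-h\ge ch_h$.

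For each of the other two types, go through the vertices in an order in which each has at most $d$ earlier neighbours. We choose for each vertex $v$ a set $L''(v)$ of $q$ remaining colours, disjoint from the sets of its earlier neighbours, such that
\[
|L''(v)\cap F_Q(v)|\le\epsilon q\qquad\text{whenever }v\in P_Q.
\]
To see that this is possible, note that at least $k/28-2h\ge360h/\epsilon$ colours are eligible. So each $F_Q(v)$ contains at most an $\epsilon/6$ fraction of them. A random $q$-subset meets $F_Q(v)$ in at least $\epsilon q=4x_m$ colours with probability at most
\[
\binom q{\epsilon q}(\epsilon/6)^{\epsilon q}\le(e/6)^{4x_m}<2^{-4x_m}.
\]
By (C1), $v$ lies in at most $2^{4x_m}$ sets $P_Q$. So a suitable $L''(v)$ exists.

Now colour each of these vertices independently and uniformly from $L''(v)$. The colouring is always proper. If $P_Q$ lies in layer $i$, then no vertex of $P_Q$ protects $Q$ with probability at most $\epsilon^{|P_Q|}$. By (C1), every vertex $v$ satisfies
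\[
\sum_{Q:v\in P_Q}(2\epsilon)^{|P_Q|}\le2\epsilon\Lambda_0^3+\sum_{l\ge1}2^{3x_l}2^{-4x_l}\le\frac12.
\]
By Lemma \ref{lem-lll}, we can colour layer $i$ so that all these components are protected.

When all of $V_2$ is coloured, every light component is protected. Let $u\in H$ lie in the heavy component $Q$. No neighbour of $u$ in $F$ uses a colour of $L'(u)$, and by (C3), $u$ has at most $h-2$ other neighbours in $V_2$. As $|L'(u)|\ge60h/28>2h$, more than $h>d_Q(u)$ colours are available at $u$. So $u$ has slack, and the colouring extends to $G$.

This proves Theorems \ref{thm-main} and \ref{thm-local}, subject to Lemma \ref{lem-frames} and Proposition \ref{prop-minor}.

\section{Proof of Lemma \ref{lem-frames}}\label{sec-frames}

We prove a stronger statement by induction. Put $\rho_l=4^{\sqrt{x_l}}$, so that $\rho_l=\Lambda_{l-1}^2$ for $l\ge1$. As $x_l=x_0^{2^l}$ and $x_0$ is large, the following hold whenever the indices are in range:
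\begin{equation}\label{eq-growth}
r_l\rho_l^{l+1}\le2^{-l}\Lambda_l,\qquad r_l^2\le\tfrac15n_{l-1}^{1/6},\qquad1+8n_{l+2}\le\tfrac14\rho_l,\qquad12l^2n_l\le\rho_l^{1/2}.
\end{equation}
Also $D\le\rho_{m-1}/4$ and $h\le n_m^{1/6}/5$.

\begin{definition}
Let $B_i\supseteq\cdots\supseteq B_m$ be sets of vertices. An {\em $i$-system} is a system on $B_i$ in which every frame has at least $h-r_l$ terminals in $B_l$, for each $i<l\le m$.
\end{definition}

By the first inequality in (\ref{eq-growth}), Lemma \ref{lem-frames} follows from the case $i=0$ of the next lemma.

\begin{lem}\label{lem-strong}
In a $K_h$-minor free graph, an $i$-system has at most $\beta_i=\sum_{l=i}^m\rho_l^{\,l-i+1}|B_l|$ frames.
\end{lem}

\begin{proof}
We use downward induction on $i$. For $i\ge m-1$, apply Lemma \ref{lem-count}. Let $i\le m-2$, and consider an $i$-system with $N$ frames.

For each $l>i$, add to $B_l$ every vertex that is a terminal of more than $\Lambda_l$ frames. The sets remain nested, and we still have an $i$-system. A frame had at most $r_l$ terminals outside $B_l$, so at most $r_lN/\Lambda_l$ vertices are added to $B_l$. By (\ref{eq-growth}), $\beta_i$ grows by at most $N$. It therefore suffices to prove $N\le\beta_i/2$ for the enlarged sets, which we use from now on. The {\em level} of $v\in B_i$ is the largest $p$ with $v\in B_p$. A vertex of level $p<m$ is a terminal of at most $\Lambda_{p+1}$ frames.

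We contract the frames in two rounds. In the first round, go through the vertices $v\in B_i$. If $v$ is a terminal of an unused frame, contract the body of one such frame into $v$, and call $v$ {\em active}. Let $X_v$ be the terminal set of that frame. Now $v$ is adjacent to all of $X_v-v$. After this round, all terminals of unused frames are active.

In the second round, take the unused frames in turn. Each has two terminals $v,v'$ that are non-adjacent in the current minor. Name them so that the level of $v$ is at most that of $v'$. Contract the body into $v$, and {\em mark} the new edge $vv'$, with {\em tail} $v$ and {\em head} $v'$. Note that $v'\notin X_v$.

Let $F$ be the resulting minor on $B_i$. The marked edges are distinct, so $N$ is at most $|B_i|$ plus their number. At most $D|B_{m-1}|$ marked edges have a tail in $B_{m-1}$. We now count those with a tail of level $p$, where $i\le p\le m-2$.

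Let $W$ be the set of active vertices in $B_p-B_{p+2}$. For each $l\ge p+2$, every $v\in W$ has at least $h-r_l$ neighbours in $X_v\cap B_l$. For $p+2\le l\le m$, an {\em $l$-piece} is a subset of $W$ that has at most $n_l$ vertices and induces a subgraph of $F$ with a $K_{r_l^2}$ minor. Take a maximal family of pairwise disjoint pieces, with all values of $l$ allowed, and let $Y$ be its union.

Apply Lemma \ref{lem-group} to an $l$-piece, with $B=B_l$ and $r=r_l$, and take as terminals $h-a$ vertices of $U$ with the highest levels. For each $l'>l$, the set $U$ has at least $h-r_{l'}$ vertices in $B_{l'}$, and $h-a\ge h-r_{l'}$. So the $l$-pieces in the family yield an $l$-system in $F$. By induction,
\[
|Y|\le\sum_{l=p+2}^mn_l\beta_l.
\]

By maximality, a subgraph of $F[W-Y]$ on $n$ vertices is $K_{r_l^2}$-minor free if $n_{l-1}<n\le n_l$ and $p+2<l\le m$. It is $K_h$-minor free if $n>n_m$. If $n\le n_{p+2}$, it has at most $n_{p+2}n$ edges. By (\ref{eq-growth}) and Lemma \ref{lem-separator}, $F[W-Y]$ has at most $7n_{p+2}|B_p|$ edges.

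Put $B'=B_{p+2}\cup Y$. Let $R$ be the set of vertices of $W-Y$ that are tails of at least $r_{p+2}$ marked edges with heads in $B'$. For $v\in R$, these heads lie outside $X_v$, so $v$ has at least $h-1$ neighbours in $B'$. Take $h-1$ of them with the highest levels as the terminals of a frame with body $\{v\}$. These frames form a $(p+2)$-system for the sets $B',B_{p+3},\ldots,B_m$. By induction,
\[
|R|\le\beta_{p+2}+\rho_{p+2}|Y|.
\]

A marked edge with a tail of level $p$ has its tail in $W$ and its head in $W\cup B_{p+2}$. At most $\Lambda_{p+1}(|Y|+|R|)$ of these edges have a tail in $Y\cup R$. Of the others, at most $7n_{p+2}|B_p|$ have a head in $W-Y$, and at most $r_{p+2}|B_p|\le n_{p+2}|B_p|$ have a head in $B'$. Summing over $p$, we obtain
\[
N\le|B_i|+D|B_{m-1}|+\sum_{p=i}^{m-2}8n_{p+2}|B_p|+\sum_{p=i}^{m-2}\sum_{l=p+2}^m3\Lambda_{p+1}\rho_{p+2}n_l\beta_l.
\]

Consider the coefficient of $|B_q|$ on the right. The first three terms contribute at most $\rho_q/4$. In the double sum, only pairs with $i+2\le p+2\le l\le q$ contribute, and there are at most $q^2$ of them. For each such pair, $\Lambda_{p+1}\le\rho_q^{1/2}$, and the coefficient of $|B_q|$ in $\beta_l$ is at most $\rho_q^{q-i-1}$. By (\ref{eq-growth}), the double sum contributes at most
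\[
3q^2\rho_q^{1/2}\rho_q\,n_q\,\rho_q^{q-i-1}\le\tfrac14\rho_q^{q-i+1}.
\]
Hence $N\le\beta_i/2$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm-minor}}

By Lemma \ref{lem-connected}, it suffices to prove the following, for list assignments and for covers. Its proof does not use Theorem \ref{thm-local}.

\begin{prop}\label{prop-minor}
For all positive integers $s,t$ there is an integer $k\ge s+t$ with $k=O((s+t)^{28})$ such that every $K_{s,t}$-minor free graph satisfying {\rm(A$_s$)} is colourable.
\end{prop}

We choose new parameters. Put $h=s+t$, so that $K_{s,t}$-minor free graphs are $K_h$-minor free, and let $D=D(h)$. Put $K=8D^2$, and let $\Lambda$ be the least power of two that is at least $2K^4$. Let
\[
m=\lfloor\log s\rfloor,\qquad j_l=2^l,\qquad\Lambda_l=\Lambda^{2^l}.
\]

\begin{lem}\label{lem-bipartite}
Let $A$ and $V$ be disjoint sets of vertices in a $K_{s,t}$-minor free graph. Suppose each vertex of $A$ has $s$ specified neighbours in $V$ as its terminals. Then the family $A$ is sparse.
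\end{lem}

\begin{proof}
Fix sets $B_0\supseteq\cdots\supseteq B_m$. For $0\le l\le m$ and $r\ge0$, let $N(l,r)$ be the largest size of a vertex set $A'$ in any $K_{s,t}$-minor free graph with the following structure. There are sets $B'_l\supseteq\cdots\supseteq B'_{m+1}=\emptyset$, disjoint from $A'$, with $|B'_i|\le|B_i|$ for $i\le m$. Each member of $A'$ has $s$ specified neighbours in $B'_l$ as its terminals. At most $r$ of these lie outside $B'_{l+1}$, and fewer than $2^i$ lie outside $B'_i$ for $l+2\le i\le m$.

The number we must bound is at most $N(0,2)$. We have $N(m,0)=0$, and $N(l,0)\le N(l+1,2^{l+2})$ for $l<m$. We claim that for $r\ge1$,
\begin{equation}\label{eq-rec}
N(l,r)\le3D^r|B_l|+5D^2N(l,r-1).
\end{equation}
This gives $N(l,r)\le K^r(|B_l|+N(l,0))$, and hence
\[
N(0,2)\le\sum_lK^{2^{l+2}}|B_l|\le\sum_l2^{-l}\Lambda_l|B_l|,
\]
as required.

To prove (\ref{eq-rec}), call the vertices of $B'_l-B'_{l+1}$ {\em low}. The {\em trace} of a member is its set of terminals in $B'_{l+1}$. Discard the members with fewer than $r$ low terminals, of which there are at most $N(l,r-1)$. Then go through the low vertices $x$. If two remaining members with terminal $x$ have different traces, contract both into $x$ and call $x$ {\em rich}. This uses at most $2|B_l|$ members, and each rich vertex has at least $s-r+1$ neighbours in $B'_{l+1}$.

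First consider the remaining members with no rich terminal. For these, the low terminals determine the trace. We count them by a standard contraction argument (see, for example, \cite{OOW}). While one of them has two non-adjacent low terminals, contract it to an edge between these. At most $D|B_l|$ members are used in this way. The low terminals of each other member form an $r$-clique in a $D$-degenerate graph. There are at most $D^{r-1}|B_l|$ such cliques, and fewer than $t$ members have the same terminal set. So at most $(D+tD^{r-1})|B_l|$ members have no rich terminal.

Now consider the remaining members with a rich terminal. Select each rich vertex independently with probability $1/(2s)$. Contract each selected vertex into a uniformly random one of $s-r+1$ fixed neighbours in $B'_{l+1}$. Let $x$ be a rich terminal of a member. With probability at least $1/(4s)$, $x$ is its only selected terminal. Given this, $x$ is contracted into a vertex outside the trace with probability at least $1/s$. The member then has $s$ distinct terminals, of which only $r-1$ are low, and the other conditions are preserved. So at most $4s^2N(l,r-1)$ members have a rich terminal.

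Adding these bounds and using $D\ge\max\{s+t,3\}$ gives (\ref{eq-rec}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-minor}]
Put
\[
b=D+th+1,\qquad\epsilon=\frac1{8\Lambda^3},\qquad q=b/\epsilon,\qquad k=(D+1)q.
\]
Then $k=O(D^{25}h^2)=O(h^{28})$.

A vertex $u$ of a tight component $Q$ is a {\em witness} if $d_Q(u)\le th$. We claim that the witnesses of $Q$ together have at least $s$ neighbours in $V_2$. Each block contributes at most $h$ to the degree of a vertex. So if $Q$ has at most $t$ leaf sets, then all its vertices are witnesses, and (A$_s$) gives the claim. Otherwise, note that the vertices in leaf sets are witnesses. If the claim failed, all leaf sets would have the same $s-1$ neighbours in $V_2$. These neighbours, the leaf sets and the rest of $Q$ would then give a $K_{s,t}$ minor.

Call $Q$ {\em heavy} if it has a witness of degree at least $b$ in $G$, and {\em light} otherwise. Let $H$ contain one such witness from each heavy component. Give each light component $s$ terminals in $V_2$, each adjacent to one of its witnesses. Contracting the light components and applying Lemma \ref{lem-bipartite} shows that they form a sparse family.

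Start with $w=1$ on $V_2$, and double the weight of an overloaded vertex for as long as there is one. By Lemma \ref{lem-load}, this terminates. Then each vertex lies in $S_Q$ for at most $\Lambda_l^3$ components $Q$ of scale $l$, and these have $|S_Q|\ge2^l$.

Order $V_2\cup H$ so that each vertex has at most $D$ earlier neighbours. For $u\in H$, let $L'(u)$ be any $b$ colours of $L(u)$. As in \cite{ZZZ}, choose for each $v\in V_2$ in turn a set $L'(v)$ of $q$ colours of $L(v)$, none of which conflicts with a colour in $L'(y)$ for an earlier neighbour $y$.

Colour each $v\in V_2$ independently and uniformly from $L'(v)$. The colouring is always proper. At least $b-D>th$ colours of $L'(u)$ remain available at each $u\in H$, so $u$ has slack. A vertex of $S_Q$ fails to protect the light component $Q$ with probability at most $b/q=\epsilon$. Since
\[
\sum_l\Lambda_l^3(2\epsilon)^{2^l}=\sum_l4^{-2^l}<\frac12,
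\]
Lemma \ref{lem-lll} gives a colouring of $G[V_2]$ in which every light component is protected. This colouring extends to $G$.
\end{proof}

\section{Proof of Theorem \ref{thm-surface}}

Let $k=\lceil200\sqrt g\rceil$, and consider a cover of $G$. As $G$ is not a GDP-tree, by Lemma \ref{lem-connected} we may assume (A$_3$). By Euler's formula, an $n$-vertex graph in the surface has at most $3(n+g)$ edges, and at most $2(n+g)$ if it is bipartite. For a tight component $Q$, let $m_Q$ be the larger of 3 and its clique number. The following claim is implicit in \cite{ZZZ}.

\begin{clm}\label{clm-last}
Suppose all vertices of $N(Q)$ except $v$ are coloured. Then for all but at most $m_Q$ colours of $v$, the colouring extends to $Q$.
\end{clm}

\begin{proof}
Colour vertices of $Q$ greedily for as long as the uncoloured part $Q'$ has a non-cut-vertex that is not adjacent to $v$. Such a vertex has an uncoloured neighbour, and hence an available colour. When this stops, a vertex $u$ in a leaf set of $Q'$ is adjacent to $v$. Fix $d_{Q'}(u)+1\le m_Q$ available colours of $u$. If the colour of $v$ conflicts with none of them, then $u$ has slack in $Q'$.
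\end{proof}

Repeatedly remove a vertex $v\in V_2$, together with all remaining tight components adjacent to it, if the number of its remaining neighbours in $V_2$ plus the sum of $m_Q$ over those components is less than $k$. Let $W\subseteq V_2$ and $\mathcal Q$ be the vertices and tight components that are left. Then $N(Q)\subseteq W$ for each $Q\in\mathcal Q$. By Claim \ref{clm-last}, the removed vertices can be coloured in reverse order. So it suffices to colour $G[W]$ so that every $Q\in\mathcal Q$ has a vertex with slack.

Put $n=|W|$. Contracting the components gives
\[
3|\mathcal Q|\le\sum_{Q\in\mathcal Q}|N(Q)|\le2(n+|\mathcal Q|+g).
\]
Hence $|\mathcal Q|\le2(n+g)$ and $\sum_Q|N(Q)|\le6(n+g)$.

For $m\ge14$ we have $\binom m2-3m\ge m^2/4$. Counting the edges of disjoint cliques therefore gives $\sum_{m_Q\ge14}m_Q^2\le12g$. In particular, $m_Q\le13\sqrt g$ for all $Q$. As no vertex of $W$ can be removed,
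\[
kn\le2|E(G[W])|+\sum_Qm_Q|N(Q)|\le84\sqrt g\,(n+g).
\]
So $n\le g$, and
\[
\sum_{Q\in\mathcal Q}m_Q^2\le169\cdot4g+12g=688g.
\]

An $n'$-vertex graph in the surface has a vertex of degree at most $\min\{n'-1,\,6+6g/n'\}\le9\sqrt g$. So we can order $W$ so that each vertex has at most $k/11$ earlier neighbours. Colour $W$ in this order, choosing each colour uniformly from those available. Any $j$ given vertices receive $j$ given colours with probability at most $(1.1/k)^j$.

We claim that $Q\in\mathcal Q$ has no vertex with slack with probability at most $2m_Q^2/k^2$. Let $U$ be a leaf set of $Q$. It has at least two neighbours in $W$. If each vertex of $U$ has at most one neighbour in $W$, then its list has size at most $m_Q$. Two given neighbours of $U$ then both fail to protect $Q$ with probability at most $(1.1m_Q/k)^2$.

Otherwise some $u\in U$ has $j\ge2$ neighbours in $W$. Put $d=d_Q(u)<m_Q$. If $u$ has no slack, the colours of these neighbours conflict with $j$ distinct colours among the $d+j$ in $L(u)$. This has probability at most
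\[
\prod_{i=1}^j\frac{1.1(d+i)}k.
\]
The first two factors have product at most $2m_Q^2/k^2$. The other factors, if any, have arithmetic mean less than 1, because $d+j<k$ and $d+3\le k/10$. So their product is at most 1, which proves the claim.

Thus some $Q\in\mathcal Q$ has no vertex with slack with probability at most $1376g/k^2<1$. This proves Theorem \ref{thm-surface}.

\begin{thebibliography}{99}
\bibitem{AST} N. Alon, P. Seymour and R. Thomas, A separator theorem for nonplanar graphs, J. Amer. Math. Soc. 3 (1990), 801--808.
\bibitem{AS} N. Alon and J. Spencer, The Probabilistic Method, 4th edition, Wiley, 2016.
\bibitem{BKP} A. Bernshteyn, A. Kostochka and S. Pron, On DP-coloring of graphs and multigraphs, Siberian Math. J. 58 (2017), 28--36.
\bibitem{CF} J. Conroy and A. Filtser, How to protect yourself from threatening skeletons: optimal padded decompositions for minor-free graphs, arXiv:2504.00278.
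\bibitem{CPTV} D. Cranston, A. Pruchnewski, Zs. Tuza and M. Voigt, List colorings of $K_5$-minor-free graphs with special list assignments, J. Graph Theory 71 (2012), 18--30.
\bibitem{DP} Z. Dvo\v{r}\'ak and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, J. Combin. Theory Ser. B 129 (2018), 38--54.
\bibitem{ERT} P. Erd\H{o}s, A. Rubin and H. Taylor, Choosability in graphs, Congr. Numer. 26 (1980), 125--157.
\bibitem{GuXu} Y. Gu and R. Xu, A shorter proof of the linear list Hadwiger conjecture, arXiv:2610.01946.
\bibitem{Hutchinson} J. Hutchinson, On list-coloring outerplanar graphs, J. Graph Theory 59 (2008), 59--74.
\bibitem{JXXZ} Y. Jiang, H. Xu, X. Xu and X. Zhu, Degree-truncated choosability of planar graphs, arXiv:2406.06035.
\bibitem{Kostochka} A. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, Combinatorica 4 (1984), 307--316.
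\bibitem{LWZZ} O.-H. S. Lo, C. Wang, H. Zhou and X. Zhu, Truncated degree DP-colourability of $K_{2,4}$-minor free graphs, arXiv:2312.15962.
\bibitem{NP} S. Norin and L. Postle, Connectivity and choosability of graphs with no $K_t$ minor, arXiv:2004.10367.
\bibitem{OpenAI} OpenAI, A linear list-coloring bound in terms of the Hadwiger number, preprint, 2026, github.com/openai/math.
\bibitem{OOW} P. Ossona de Mendez, S. Oum and D. Wood, Defective colouring of graphs excluding a subgraph or minor, arXiv:1611.09060.
\bibitem{Ringel} G. Ringel, Map Color Theorem, Springer, 1974.
\bibitem{Thomason} A. Thomason, An extremal function for contractions of graphs, Math. Proc. Cambridge Philos. Soc. 95 (1984), 261--265.
\bibitem{Vizing} V. Vizing, Coloring the vertices of a graph in prescribed colors, Diskret. Analiz 29 (1976), 3--10.
\bibitem{Zhou} H. Zhou, Degree-truncated DP-colouring of $\{K_4,K_{2,t}\}$-minor-free graphs, arXiv:2610.36586.
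\bibitem{ZZZ} H. Zhou, J. Zhu and X. Zhu, Degree-truncated choosability of graphs, arXiv:2507.10453.
\end{thebibliography}

\end{document}
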